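\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RU}{R_{\mathrm U}}
\newcommand{\RT}{R_{\triangle}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Symmetry Breaking and the Sum-Rate Capacity of Noncoherent Rayleigh Block-Fading Multiple-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sum-rate capacity of the Rayleigh block-fading multiple-access channel with no a priori channel state information up to an error $o(T^{-2})$, where $T$ is the coherence interval. The result holds for $K$ single-antenna users of equal power and $N\ge K$ receive antennas, uniformly over all SNR values bounded away from zero. Capacity exceeds the rate of independent unitary space-time modulation by $\gamma K(K^2-1)/(3T^2)+o(T^{-2})$, where $\gamma>0$ is an explicit function of the SNR. No input in which all users are isotropically distributed attains this gain. Hence, the Marzetta--Hochwald structure theorem fails for independent users. The gain is attained by a triangular input, in which user $k$ is silent during the first $k-1$ channel uses of each block. The converse rests on an extremal property of the Bartlett decomposition of a Wishart matrix. We also find the leading term of the gain from user cooperation. Finally, we show that at high SNR the triangular structure yields a nonvanishing gain per user when $K=N$ is a small fixed fraction of $T$.
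\end{abstract}

\section{Introduction}
In the uplink of a cellular network, several terminals send independent data to one base station over fading channels. When nobody knows the fading realizations in advance, learning them consumes part of the available resources. The capacity of the noncoherent multiple-access channel (MAC) accounts for this cost without prescribing a training scheme. We study its sum-rate capacity under Rayleigh block fading, where the channel coefficients are independent complex Gaussian variables that are redrawn every $T$ channel uses.

For point-to-point links, the basic result is due to Marzetta and Hochwald \cite{MH}: capacity is achieved by an \emph{isotropic} input, i.e., one whose law is invariant under unitary rotations of the $T$ time coordinates. The standard example is unitary space-time modulation (USTM) \cite{HM}, in which the antennas send isotropically distributed orthogonal vectors of equal norm. Zheng and Tse \cite{ZT} proved that USTM is asymptotically optimal at high SNR when $T$ is large enough and there are at least as many receive as transmit antennas. Yang, Durisi, and Riegler \cite{YDR} found its isotropic replacement for large receive arrays.

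Much less is known for the MAC. The symmetrization in \cite{MH} applies one random rotation to all antennas, which makes the users dependent. Shamai and Marzetta \cite{SM} studied how many users should be active, and Lin and Moser \cite{LinM} treated $T=1$ at high SNR. Degrees of freedom were analyzed in \cite{FN,NYG}. Finite constellations, including some that place the users in different subspaces, were designed for low error probability in \cite{NYGD,AV}.

The closest work is that of Devassy \emph{et al.} \cite{Dev}. They bounded the sum-rate capacity from above by letting the users cooperate. Their lower bound is the rate of MAC-USTM, in which each user employs USTM independently. In their numerical examples these bounds are close to each other and to the rate of Gaussian inputs \cite{RLJ}. The remaining gap could be due to the independence of the users, or to a poor choice of input. A cooperative bound cannot distinguish between the two. To our knowledge, it has remained unknown which inputs are optimal, and even whether they can be taken isotropic.

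\subsubsection*{Contributions}
We answer these questions asymptotically in $T$, at every SNR $\rho$. Let $\RU(\rho)$ be the MAC-USTM rate. For $K$ single-antenna users and $N\ge K$ receive antennas, we prove that
\begin{equation}\label{eq:main}
C(\rho)=\RU(\rho)+\gamma(\rho)\frac{K(K^2-1)}{3T^2}+o(T^{-2}),
\end{equation}
where $\gamma(\rho)\in(0,1/2)$ is given in \eqref{eq:gamma}. We also show the following.
\begin{itemize}
\item An explicit triangular input achieves \eqref{eq:main}.
\item Isotropic inputs achieve only $\RU(\rho)+o(T^{-2})$. They are therefore strictly suboptimal for all large $T$.
\item Cooperation increases the capacity by $\gamma(\rho)K(K-1)/T$ to leading order. Asymptotically, the gap between MAC-USTM and the cooperative capacity is thus due to independence.
\item If $K=N=\alpha T$, the high-SNR gain over MAC-USTM is at least $\alpha^2/6-O(\alpha^3+1/T)$ nats per user and channel use.
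\end{itemize}

Our converse starts from the duality method \cite{LM}, but keeps the divergence between the true and the auxiliary output distribution. Using this divergence to constrain the input is an idea from the theory of good channel codes \cite{PV}. Here it forces the users' signals to form an approximate decomposition of a Wishart matrix into independent rank-one terms. We show that the Bartlett decomposition \cite{Bar,Good} is the least isotropic such decomposition. This step uses expected determinants of rank-one sums, as in \cite{MSS}. The Bartlett decomposition also appears in \cite{Dev}, as a tool for evaluating $\RU$ with two users.

\subsubsection*{Notation}
Logarithms are natural. The symbol $\|\cdot\|$ denotes the Euclidean or Frobenius norm, $\|\cdot\|_{\rm op}$ the operator norm, and $\|\cdot\|_q$ the $L^q$ norm of a random variable. We write $h(\cdot)$ for differential entropy, $D(\cdot\|\cdot)$ for divergence, and $(K)_n=K(K-1)\cdots(K-n+1)$. The variable $\Gamma_n$ is Gamma distributed with shape $n$ and unit scale. The vector $z\in\CC^T$ and the matrix $Z\in\CC^{T\times K}$ have independent $\CN(0,1)$ entries. A polynomial in complex variables means a polynomial in their real and imaginary parts.

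\section{System Model}
There are $K\ge2$ single-antenna users and $N$ receive antennas. In one coherence interval, user $k$ sends $x_k\in\CC^T$. With $X=[x_1\ \cdots\ x_K]$, the receiver observes
\begin{equation}\label{eq:channel}
Y=\sqrt p\,XH+W,\qquad p=\rho/K .
\end{equation}
The matrices $H\in\CC^{K\times N}$ and $W\in\CC^{T\times N}$ have independent $\CN(0,1)$ entries, and $X,H,W$ are independent. Up to transposition and scaling, this is the single-antenna case of the model in \cite{Dev}. The sum-rate capacity is
\begin{equation}\label{eq:cap}
C(\rho)=\frac1T\sup I(X;Y),
\end{equation}
where the supremum is over independent $x_1,\dots,x_K$ with $\E\|x_k\|^2\le T$.

We write $C_{\rm iso}(\rho)$ for the supremum restricted to isotropic $x_k$. We write $C_{\rm coop}(\rho)$ for the supremum over all joint laws with $\E\|X\|^2\le KT$. Under MAC-USTM, each $x_k$ is uniform on the sphere of radius $\sqrt T$. Its rate $\RU(\rho)=I(X;Y)/T$ can be evaluated as in \cite{Dev}. Finally, let
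\begin{equation}\label{eq:gamma}
\gamma(\rho)=\tfrac12\,\E[M_{11}M_{22}],\qquad M=I_K-(I_K+pHH^\dag)^{-1}.
\end{equation}
This function is positive and increasing. If $N\ge K$, it tends to $1/2$ as $\rho\to\infty$.

Except in Theorem~\ref{thm:many}, we fix $K$, $N$, and $\rho_0>0$, and let $T\to\infty$. If $N\ge K$, all estimates are uniform over $\rho\ge\rho_0$. If $N<K$, they are uniform over any fixed interval $[\rho_0,\rho_1]$.

\section{Bounds on Capacity}
We begin with an upper bound that exploits the independence of the users.

\begin{thm}\label{thm:ub}
For every $N$, we have $C(\rho)\le\RU(\rho)+O(T^{-2})$. If $N\ge K$, then
\begin{equation}\label{eq:ub}
C(\rho)\le\RU(\rho)+\gamma(\rho)\frac{K(K^2-1)}{3T^2}+O\big(T^{-2-1/(2K)}\big).
\end{equation}
Both bounds remain valid if time sharing with power control is allowed.
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:ub}.\end{IEEEproof}

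For the lower bound, let $L=[l_1\ \cdots\ l_K]\in\CC^{T\times K}$ have independent entries
\begin{equation}\label{eq:L}
L_{tk}=0\quad(t<k),\qquad L_{kk}\sim\sqrt{\Gamma_{K-k+1}},\qquad L_{tk}\sim\CN(0,1)\quad(t>k).
\end{equation}
Gram--Schmidt orthogonalization of the first $K$ rows of $Z$ gives $Z=LR$, with $R$ unitary and $L$ distributed as in \eqref{eq:L}. This is the Bartlett decomposition. In particular,
\begin{equation}\label{eq:bartlett}
LL^\dag\sim ZZ^\dag,\qquad \|l_k\|^2\sim\Gamma_{T+K+1-2k}.
\end{equation}
The \emph{triangular input} is $x_k=\sqrt T\,l_k/\|l_k\|$. Its users are independent and meet the power constraint in every block.

\begin{thm}\label{thm:lb}
For every $N$, the rate of the triangular input is
\begin{equation}\label{eq:lb}
\RT(\rho)=\RU(\rho)+\gamma(\rho)\frac{K(K^2-1)}{3T^2}+O(T^{-5/2}).
\end{equation}
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:lb}.\end{IEEEproof}

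Theorems~\ref{thm:ub} and~\ref{thm:lb} establish \eqref{eq:main} for $N\ge K$. For $N<K$, they show that $C-\RU$ is of exact order $T^{-2}$. We next compare $C$ with the isotropic and the cooperative capacity.

\begin{cor}\label{cor}
For every $N$,
\begin{align}
C_{\rm iso}(\rho)&=\RU(\rho)+O(T^{-5/2}),\label{eq:iso}\\
C_{\rm coop}(\rho)&=C(\rho)+\gamma(\rho)\frac{K(K-1)}{T}+O\Big(\frac{\log T}{T^2}\Big).\label{eq:coop}
\end{align}
In particular, $C_{\rm iso}(\rho)<C(\rho)<C_{\rm coop}(\rho)$ for all sufficiently large $T$.
\end{cor}
\begin{IEEEproof}See Appendix~\ref{app:cor}.\end{IEEEproof}

The gain in \eqref{eq:main} is cubic in $K$. At high SNR it persists when $K$ grows in proportion to $T$.

\begin{thm}\label{thm:many}
There is an absolute constant $c$ such that, for all $N=K\ge2$ and $T\ge2K$,
\begin{equation}\label{eq:many}
\liminf_{\rho\to\infty}\frac{C(\rho)-\RU(\rho)}{K}\ge\frac{\alpha^2}{6}-c\Big(\alpha^3+\frac1T\Big),\qquad\alpha=\frac KT .
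\end{equation}
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:many}.\end{IEEEproof}

\section{Discussion}
The mechanism is easiest to see for two users. The law of $Y$ depends on $X$ only through $XX^\dag$. Start from Gaussian inputs, silence user~2 in the first channel use, and let user~1 send the energy of both users there. By \eqref{eq:bartlett}, the sum rate does not change. However, the users now spend average energies $T+1$ and $T-1$. Because the rate is strictly concave in the energies to leading order, equalizing them produces a gain. With $K$ users, the sum of the squared energy imbalances is
\[
\sum_{k=1}^K(K+1-2k)^2=\frac{K(K^2-1)}3 .
\]
Theorem~\ref{thm:ub} says that, for $N\ge K$, no other departure from isotropy does better.

By \eqref{eq:lb} and \eqref{eq:coop}, the triangular input asymptotically recovers the fraction $(K+1)/(3T)$ of the gap between MAC-USTM and the cooperative capacity. This fraction depends on neither $\rho$ nor $N$.

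\section{Conclusion}
For $N\ge K$, we found the sum-rate capacity through order $T^{-2}$, together with an input that achieves it. In contrast to the point-to-point case, isotropic inputs are strictly suboptimal for long blocks.

We have not tracked the constants in the remainders, so our results do not settle the short-block examples of \cite{Dev}. The exact coefficient for $N<K$ and a converse matching Theorem~\ref{thm:many} remain open. We have not treated unequal powers or users with several antennas.

\appendices
\section{Preliminary Results}
Throughout, $c$ denotes a positive constant whose value may change. Constants may depend on $K,N,\rho_0,\rho_1$, and on the degrees and moment orders involved, but not on $T$ or $\rho$. We use the following standard facts.
\begin{itemize}
\item If $F$ is a polynomial of degree at most $m$ in any number of Gaussian variables, then \cite[Ch.~V]{Jan}
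\begin{equation}\label{eq:hyper}
\|F\|_q\le q^{m/2}\|F\|_2\quad(q\ge2),\qquad\|F\|_2\le c_{m,q}\|F\|_q\quad(0<q<2).
\end{equation}
\item Divergence is convex and weakly lower semicontinuous. It satisfies $\int(\sqrt{dP}-\sqrt{dQ})^2\le D(P\|Q)$ and the Donsker--Varadhan inequality $\E_PF\le D(P\|Q)+\log\E_Qe^F$ \cite{PW}.
\end{itemize}

\subsection{The Duality Function}
Let $Q$ be the output density induced by $X=Z$. Put
\[
G=X^\dag X/T,\qquad\Delta=G-I,\qquad\kappa(G)=D(P_{Y|X}\|Q),
\]
where the divergence is evaluated at a fixed $X$. It depends only on the eigenvalues of $G$. It is continuous, because $\log Q$ is continuous and has at most quadratic growth. Every input of finite power satisfies
\begin{equation}\label{eq:dual}
I(X;Y)=\E\,\kappa(G)-D(P_Y\|Q).
\end{equation}

\begin{lem}\label{lem:kappa}
The function $\kappa$ is smooth near $I$, and $\nabla\kappa(I)=\mu I$ with $\mu\ge cT$. Let $\theta=O(1)$, $\lambda=\mu+\theta$, and $\ell(G)=\kappa(G)-\kappa(I)-\lambda\tr\Delta$. Then, for all $G\succeq0$,
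\begin{equation}\label{eq:coercive}
\ell(G)\le O(1/T)-cT\min\{\|\Delta\|^2,\|\Delta\|\}.
\end{equation}
The fourth-order Taylor polynomial of $\ell$ at $I$ is
\begin{equation}\label{eq:taylor}
\ell_4(\Delta)=-\theta\tr\Delta-Ta\|\Delta\|^2-Ta'(\tr\Delta)^2+T\,r(\Delta).
\end{equation}
Here $a=\gamma+O(T^{-1}\log T)$ and $a'\ge-O(T^{-1}\log T)$. The polynomial $r$ is invariant under unitary conjugation, has bounded coefficients, and contains only terms of degree three and four. None of $a,a',r$ depends on $\theta$. Finally,
\begin{align}
\ell(G)&\le\ell_4(\Delta)+O(T\|\Delta\|^5)&&\text{for all }G\succeq0,\label{eq:up}\\
\ell(G)&\ge\ell_4(\Delta)-O\big(T\|\Delta\|^5(\det G)^{-N}\big)&&\text{if }\tr G=K.\label{eq:low}
\end{align}
\end{lem}

\begin{IEEEproof}
\emph{The coherent rate.} Let $f(G)=\E\log\det(I+pH^\dag GH)$, which is concave. Its $m$th derivative in the direction $\Delta$ is $(-1)^{m-1}(m-1)!\,\E\tr(M_G\Delta)^m$, where
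\[
0\preceq M_G=pH(I+pH^\dag GH)^{-1}H^\dag\preceq G^{-1}.
\]
These derivatives are therefore bounded on $\|\Delta\|\le1/4$, uniformly in $p$. Since $M_I=M$ has a unitarily invariant law,
\[
f(G)=f(I)+\E[M_{11}]\tr\Delta-\gamma\|\Delta\|^2-\tfrac12\E|M_{12}|^2(\tr\Delta)^2+O(\|\Delta\|^3).
\]
Concavity and $\gamma(\rho)\ge\gamma(\rho_0)$ then give, for all $G\succeq0$,
\begin{equation}\label{eq:fconc}
f(G)-f(I)-\E[M_{11}]\tr\Delta\le-c\min\{\|\Delta\|^2,\|\Delta\|\}.
\end{equation}

\emph{Comparison of $\kappa$ with $f$.} Let $U\in\CC^{T\times K}$ have orthonormal columns. For $A\in\CC^{K\times N}$, define $\Xi(A)=I+pA^\dag A$ and
\[
\phi(A)=-\E\log Q(\sqrt{pT}\,UA+W)-TN\log(\pi e).
\]
This function does not depend on $U$, and
\[
\kappa(G)=\E\phi(G^{1/2}H)-N\log\det(I+pTG).
\]

The density $Q$ is a mixture over $H$ of densities with $T$ independent Gaussian rows of covariance $\Xi(H)$. We bound it by localizing the mixing variable, as is customary for Bayes mixtures \cite{CB}. By Jensen's inequality, every random matrix $H'$ satisfies
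\[
\phi(A)\le T\,\E\big[\log\det\Xi(H')+\tr(\Xi(H')^{-1}\Xi(A))-N\big]+D(P_{H'}\|P_H).
\]
Take $H'=A+(pT)^{-1/2}E\,\Xi(A)^{1/2}$, with $E$ uniform on the unit ball of $\CC^{K\times N}$. Since $\|\sqrt pA\Xi(A)^{-1/2}\|_{\rm op}\le1$, we have
\[
\Xi(A)^{-1/2}\Xi(H')\Xi(A)^{-1/2}=I+O(T^{-1/2}).
\]
The first term of the bound is therefore $T\log\det\Xi(A)+O(1)$. Moreover,
\[
h(H')=K\log\det\Xi(A)-KN\log(pT)+O(1),\qquad\E\|H'\|^2=O(1+\|A\|^2).
\]
Hence, for a suitable constant $c_1$,
\[
d_0(A):=(T-K)\log\det\Xi(A)+KN\log(pT)+c_1(1+\|A\|^2)-\phi(A)\ge0 .
\]

To see that $d_0$ is small on average, use the input $X=\sqrt{2K}Z$. Split $Y$ into its first $K$ rows $Y_1$ and the remaining rows $Y_2$. Then
\[
-\E\log Q(Y)\ge h(Y)\ge h(Y_1|X)+h(Y_2|H),
\]
and so
\[
\E\phi(G^{1/2}H)\ge KN\log p-O(1)+(T-K)f(2KI).
\]
As $\E f(G)\le f(2KI)$, it follows that $\E d_0(G^{1/2}H)=O(\log T)$. With probability at least $1/2$ we have $KI\preceq G\preceq3KI$. The density of $G^{1/2}H$ is thus at least $ce^{-\|A\|^2/K}$, which yields
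\begin{equation}\label{eq:d0}
\int d_0(A)e^{-\|A\|^2/K}dA=O(\log T).
\end{equation}

For fixed $G$, let $d(G)=\E d_0(G^{1/2}H)\ge0$. Up to a term that does not depend on $G$,
\begin{equation}\label{eq:kappa}
\kappa(G)=(T-K)f(G)-N\log\det\Big(G+\frac I{pT}\Big)+c_1N\tr G-d(G).
\end{equation}
The density of $G^{1/2}H$ is $\pi^{-KN}(\det G)^{-N}e^{-\tr A^\dag G^{-1}A}$. On $\|\Delta\|\le1/4$, its derivatives in $G$ of order at most five are $O(e^{-\|A\|^2/K})$. By \eqref{eq:d0}, $d$ and its first five derivatives are $O(\log T)$ there. This gives $\mu=T\E[M_{11}]+O(\log T)$ and \eqref{eq:taylor}. It also gives \eqref{eq:coercive}, \eqref{eq:up}, and \eqref{eq:low} on a small fixed ball around $I$.

\emph{Outside the ball.} Jensen's inequality gives $f(G)\le\log\det(I+pNG)$. We also have $f(I)\ge K\log p-O(1)$, because either $N\ge K$ or $p$ is bounded. Consequently,
\[
f(G)-f(I)-\log\det(G+I/(pT))\le O(\log T).
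\]
Substitution into \eqref{eq:kappa} yields
\[
\kappa(G)-\kappa(I)\le(T-K-N)(f(G)-f(I))+O(\log T+\|\Delta\|).
\]
Together with \eqref{eq:fconc}, this proves \eqref{eq:coercive}, and \eqref{eq:up} follows.

If $\tr G=K$, then $G\preceq KI$, and \eqref{eq:d0} gives $d(G)=O((\det G)^{-N}\log T)$. The smallest eigenvalue $s$ of $G$ lies in $[K^{-K}\det G,1]$, and $f(G)\ge f(I)+K\log s$. Hence $\ell(G)\ge-O(T(\det G)^{-N})$, which proves \eqref{eq:low}.
\end{IEEEproof}

\subsection{Regular Inputs}
We call a family of inputs with independent users, indexed by $T$ and $\rho$, \emph{regular} if for every $m$ there is a constant $c_m$ such that
\begin{equation}\label{eq:reg}
\|F(X)\|_2\le c_m\|F(Z)\|_2
\end{equation}
for all polynomials $F$ of degree at most $m$. Applying \eqref{eq:reg} to powers of $F$ and using \eqref{eq:hyper}, we obtain $\|F(X)\|_q=O(\|F(Z)\|_2)$ for every $q$.

\begin{lem}\label{lem:crit}
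Let $\xi(x)=(\|x\|^2-T)/\sqrt T$. A family is regular if, for each $k$,
\begin{enumerate}
\item every moment of $\xi(x_k)$ is bounded;
\item $\|\psi(x_k)\|_4=O(\|\psi(z)\|_2)$ for all homogeneous harmonic polynomials $\psi$ of each fixed degree.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
By independence, we can replace the users by Gaussian vectors one at a time. It thus suffices to treat a polynomial $F$ of one vector. Expand it in spherical harmonics as $F=\sum_{m,i}q_{mi}(\xi)\psi_{mi}$. Here the $q_{mi}$ are univariate polynomials of bounded degree, and the $\psi_{mi}$ are homogeneous harmonic polynomials of degree $m$ that are orthonormal under the law of $z$. Orthogonality on spheres gives
\[
\|F(z)\|_2^2=\sum_{m,i}\E\big|q_{mi}\big((\Gamma_{T+m}-T)/\sqrt T\big)\big|^2 .
\]
The moments of $(\Gamma_{T+m}-T)/\sqrt T$ converge to those of a standard Gaussian. Each summand is therefore at least $c$ times the squared norm of the coefficient vector of $q_{mi}$. Collecting powers of $\xi$, we can write $F$ as a sum of $O(1)$ terms $\xi^j\psi$, with $\psi$ homogeneous harmonic and $\|\psi(z)\|_2=O(\|F(z)\|_2)$. The claim follows from $\|\xi^j\psi\|_2\le\|\xi^j\|_4\|\psi\|_4$.
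\end{IEEEproof}

For regular inputs, $\E\ell(G)$ is governed by
\[
\Sigma_k=\E[x_kx_k^\dag],\qquad B_k=\Sigma_k-I,\qquad B=\sum_kB_k,\qquad\delta_k=\Delta_{kk},\qquad\eta^2=\sum_k\E\delta_k^2 .
\]

\begin{lem}\label{lem:exp}
There are numbers $\theta=O(1)$ and $J_0=-aK(K-1)+O(1/T)$, which do not depend on the input, such that every regular family satisfies $\|B_k\|=O(1)$ and
\begin{equation}\label{eq:exp}
\E\ell(G)\le J_0+\frac aT\Big(\sum_k\|B_k\|^2-\|B\|^2\Big)-\frac\gamma2T\eta^2+O(T^{-3/2}).
\end{equation}
If $\|x_k\|^2=T$ for all $k$ and $\E(\det G)^{-2N}=O(1)$, then \eqref{eq:exp} holds with equality.
\end{lem}
\begin{IEEEproof}
Applying \eqref{eq:reg} to $x_k^\dag B_kx_k-\tr B_k$ gives $\|B_k\|=O(1)$. Regularity also gives $\E\|\Delta\|^q=O(T^{-q/2})$. By \eqref{eq:up} and \eqref{eq:low}, it therefore suffices to evaluate $\E\ell_4(\Delta)$.

Since $\E|\Delta_{ij}|^2=T^{-2}\tr\Sigma_i\Sigma_j$ for $i\ne j$, and $\tr B_k=T\E\delta_k$,
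\begin{equation}\label{eq:second}
T\,\E\|\Delta\|^2=T\eta^2+K(K-1)+2(K-1)\sum_k\E\delta_k+\frac1T\Big(\|B\|^2-\sum_k\|B_k\|^2\Big).
\end{equation}

Because $r$ is invariant under conjugation by diagonal unitary matrices, each of its monomials is a product of diagonal entries and of cycles $\Delta_{i_1i_2}\cdots\Delta_{i_ni_1}$ on $n\ge2$ distinct indices. For $i\ne j$ and any $k$, regularity gives
\begin{equation}\label{eq:cond}
\big\|\E[|\Delta_{ij}|^2\mid x_k]-1/T\big\|_2=O(T^{-3/2}),
\end{equation}
because $\|z^\dag\Sigma_jz-T\|_2=O(\sqrt T)$. We now go through the monomials.
\begin{enumerate}
\item A monomial with two or more diagonal factors has mean $O(T^{-1/4}\eta^2+T^{-3})$. To see this, split according to whether $\|\Delta\|\le T^{-1/4}$.
\item By \eqref{eq:cond}, $\E[\delta_k|\Delta_{ij}|^2]=T^{-1}\E\delta_k+O(\eta T^{-3/2})$. A diagonal entry times a 3-cycle has mean $O(\eta T^{-3/2})$.
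\item An $n$-cycle has mean $T^{-n}\tr(\Sigma_{i_1}\cdots\Sigma_{i_n})$. This is $T^{-2}+O(T^{-5/2})$ for $n=3$, and $O(T^{-3})$ for $n=4$.
\item A product of two different 2-cycles has mean $T^{-2}+O(T^{-5/2})$. This follows from \eqref{eq:cond} by conditioning on the shared user, if there is one.
\item For $i\neq j$, $\E|\Delta_{ij}|^4=2T^{-2}+O(T^{-5/2})$.
\end{enumerate}
To prove the last item, let $\cM_i=\E(x_ix_i^\dag)^{\otimes2}$ and $\cM_0=\E(zz^\dag)^{\otimes2}$. By Wick's formula, the variance of $\tr[A(zz^\dag)^{\otimes2}]$ is $O(T\|A\|^2)$, since every partial trace of $A$ has norm at most $\sqrt T\|A\|$. Regularity then gives $\|\cM_i-\cM_0\|=O(\sqrt T)$. Also,
\[
\tr\cM_0\cM_i=2\E\|x_i\|^4=2T^2+O(T^{3/2}),\qquad\tr\cM_0^2=2T(T+1).
\]
Hence $\E|x_i^\dag x_j|^4=\tr\cM_i\cM_j=2T^2+O(T^{3/2})$.

Summing these estimates and using the permutation invariance of $r$, we get
\[
T\,\E r(\Delta)=\frac{\theta_0}T+\theta_1\sum_k\E\delta_k+O\big(T^{-3/2}+\eta T^{-1/2}+T^{3/4}\eta^2\big),
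\]
where $\theta_0,\theta_1=O(1)$ do not depend on the input. Choose $\theta=\theta_1-2a(K-1)$, which cancels the terms linear in $\E\delta_k$, and set $J_0=-aK(K-1)+\theta_0/T$. Since $\eta T^{-1/2}\le T^{-3/2}+T^{1/2}\eta^2$, the claim follows from \eqref{eq:taylor} and \eqref{eq:second}.
\end{IEEEproof}

We fix this $\theta$ from now on and define
\[
J=\E\ell(G)-D(P_Y\|Q).
\]
By \eqref{eq:dual},
\begin{equation}\label{eq:J}
I(X;Y)=\kappa(I)+\lambda\E\tr\Delta+J,\qquad\lambda>0 .
\end{equation}

\begin{lem}\label{lem:two}
For MAC-USTM and for the triangular input,
\[
J=J_0+\frac aT\Big(\sum_k\|B_k\|^2-\|B\|^2\Big)+O(T^{-3/2}).
\]
In particular, $T\RU=\kappa(I)+J_0+O(T^{-3/2})$.
\end{lem}
\begin{IEEEproof}
Both inputs have the form $x_k=l_k/\sqrt{g_k}$ with $g_k=\|l_k\|^2/T$, where we take $L=Z$ for MAC-USTM. A sum of independent Gamma variables of equal scale is independent of their proportions. Hence $g_k$ is independent of $X$, and $Tg_k\sim\Gamma_{T+O(1)}$.

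The entries of $l_k$ are independent. At most $K$ of them are not $\CN(0,1)$, and their laws have finite moments and do not depend on $T$. We replace these entries by Gaussians one at a time, using that the polynomials of bounded degree in one entry form a finite-dimensional space. This shows that $l_k$ satisfies \eqref{eq:reg}. If $\psi$ is homogeneous of degree $m$, then $\psi(l_k)=g_k^{m/2}\psi(x_k)$. By independence and Lemma~\ref{lem:crit}, both inputs are regular.

Next, $\det G=\det(L^\dag L/T)/\prod_kg_k$. The numerator is distributed as a product of independent variables $\Gamma_{T-j+1}/T$, $j=1,\dots,K$. Hence $\E(\det G)^{-2N}=O(1)$, and \eqref{eq:exp} holds with equality.

It remains to show that $D(P_Y\|Q)=O(T^{-2})$. By \eqref{eq:bartlett}, $Q$ is the law of $\sqrt pX\diag(\sqrt{g_k})H+W$. Data processing gives
\[
D(P_Y\|Q)\le\sum_kD(P_v\|P_{\sqrt{g_k}v}),\qquad v\sim\CN(0,I_N).
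\]
Fix $g=g_k$. The density of $\sqrt gv$ relative to that of $v$ is at least
\[
s(v)=\E_g\big[g^{-N}e^{(1-1/g)\|v\|^2}\,1\{|g-1|\le1/4\}\big].
\]
The mean and the second moment of $g-1$ are $O(1/T)$, and $1-\E s(v)=\Pr(|g-1|>1/4)$ is exponentially small. Taylor's formula in $g$ and Jensen's inequality give, respectively,
\[
|s(v)-1|\le\frac cT(1+\|v\|^4)e^{\|v\|^2/5},\qquad\log s(v)\ge-\frac cT(1+\|v\|^2).
\]
Averaging the inequality $-\log s\le1-s+(s-1)^2+(\min\{\log s,0\})^2$ over $v$ yields the bound $O(T^{-2})$.
\end{IEEEproof}

\subsection{An Extremal Property of the Bartlett Decomposition}
For Hermitian matrices $\Omega,A,A'$, define
\[
\langle A,A'\rangle_\Omega=\tr(\Omega A)\tr(\Omega A')-\tr(\Omega A\Omega A').
\]
The next lemma is the source of the constant in \eqref{eq:main}. Its hypotheses (a) and (b) hold with $\epsilon=0$ whenever $XX^\dag\sim ZZ^\dag$. The bound is then attained by $X=L$.

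\begin{lem}\label{lem:ext}
Let $x_1,\dots,x_K\in\CC^T$, $T\ge K$, be independent, with $\|B_k\|+|\tr B_k|=O(1)$. Let $S=XX^\dag$ and $0\le\epsilon\le1$. Suppose that
\begin{itemize}
\item[(a)] $|\E\det(V^\dag SV)-(K)_n|\le\epsilon$ for every $V\in\CC^{T\times n}$ with orthonormal columns and $n\le K$;
\item[(b)] $|\sum_k\langle B_k,B_k\rangle_\Omega|\le\epsilon(\|\Omega\|+|\tr\Omega|)^2$ for every Hermitian $\Omega$.
\end{itemize}
Then
\[
\sum_k\|B_k\|^2\le\frac{K(K^2-1)}3+O(\epsilon^{1/K}).
\]
\end{lem}
\begin{IEEEproof}
\emph{Removing one user.} Fix $k$ and work in an eigenbasis of $\Sigma_k$, whose eigenvalues are $\sigma_t=1+b_t\ge0$. For a set $\cI$ of $n\le K$ indices, let $w(\cI)\ge0$ be the expected principal minor of $S-x_kx_k^\dag$ on $\cI$, with $w(\emptyset)=1$. The rank-one update formula for determinants, independence, and (a) give
\[
w(\cI)+\sum_{t\in\cI}\sigma_tw(\cI\setminus\{t\})=(K)_n+O(\epsilon).
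\]
Let $\pi_\cI(\tau)=\prod_{t\in\cI}(1-\tau\sigma_t)$, so that $\pi_\cI'=-\sum_{t\in\cI}\sigma_t\pi_{\cI\setminus\{t\}}$. Induction on $n$ and integration by parts yield
\begin{align}
w(\cI)&=(K)_{n+1}\int_0^1(1-\tau)^{K-1-n}\pi_\cI(\tau)\,d\tau+O(\epsilon),&&n<K,\label{eq:w1}\\
w(\cI)&=K!\,\pi_\cI(1)+O(\epsilon),&&n=K.\label{eq:w2}
\end{align}

\emph{Reduction to rank $K-1$.} The matrix $S-x_kx_k^\dag$ has rank below $K$, so the left side of \eqref{eq:w2} is zero. Every product of $K$ of the $b_t$ is therefore $O(\epsilon)$. Write $B_k=A_k+E_k$, where $A_k$ retains the $K-1$ eigenvalues of largest modulus. Then $\|E_k\|_{\rm op}=O(\epsilon^{1/K})$ and $\|E_k\|+|\tr E_k|=O(1)$. Hypothesis (b) with $\Omega=E_k$ gives
\begin{equation}\label{eq:E}
\|E_k\|^4\le\sum_j(\tr E_kB_j)^2\le O(\epsilon)+\|E_k\|_{\rm op}^2\sum_j\|B_j\|^2=O(\epsilon^{2/K}).
\end{equation}

\emph{A bound on the positive eigenvalues.} Let $\nu$ be the sum of the moduli of the negative eigenvalues of $A_k$, and put $\beta=K-1-\nu$. Each negative eigenvalue is at least $-1$. Hence $A_k$ has at most $\beta$ positive eigenvalues.

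Let $b$ be one of them, and let $\cI$ index $b$ and all negative eigenvalues of $A_k$. For each negative $b_t$, let $\chi_t$ be an independent Bernoulli variable with mean $|b_t|$. Then $1-\tau\sigma_t=\E(1-\tau)^{1-\chi_t}$. The sum $\chi=\sum_t\chi_t$ has mean $\nu$ and is at most $K-2$. The integral in \eqref{eq:w1} equals
\[
\E\int_0^1(1-\tau)^{K-2-\chi}(1-\tau-\tau b)\,d\tau=\E\,\frac{K-1-\chi-b}{(K-1-\chi)(K-\chi)} .
\]
The numerator decreases in $\chi$, and the reciprocal of the denominator increases. By Chebyshev's association inequality, the last expression is at most
\[
(\beta-b)\,\E\frac1{(K-1-\chi)(K-\chi)} .
\]
Since $w(\cI)\ge0$, we conclude that $b\le\beta+O(\epsilon)$.

\emph{An inequality for each user.} With $s_k=\tr A_k$, we claim that
\begin{equation}\label{eq:single}
4\|A_k\|^2\le s_k^2+2(K-2)s_k+K^2-1+O(\epsilon).
\end{equation}
After a change of size $O(\epsilon)$, we may assume that all positive eigenvalues are at most $\beta$. Let $u$ be their sum, $q$ the sum of their squares, and $e=u-\beta$. Then $\|A_k\|^2\le q+\nu$ and $s_k=u-\nu$, and direct substitution gives
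\[
s_k^2+2(K-2)s_k+K^2-1=(u+\beta)^2-2e+4\nu .
\]
It therefore suffices to prove that $4q\le(u+\beta)^2-2e$. There are three cases.
\begin{itemize}
\item If $e\le0$, then $4q\le4u^2\le(u+\beta)^2$.
\item If $e\ge2$, then $4q\le4\beta u=(u+\beta)^2-e^2\le(u+\beta)^2-2e$.
\item If $0<e<2$, there are at least two positive eigenvalues, so $\beta\ge2>e$. Convexity gives $q\le\beta^2+e^2$. The claim then reduces to $3e+2\le4\beta$, which holds.
\end{itemize}

\emph{Summing over the users.} Let $\Pi$ be the orthogonal projector onto the sum of the ranges of the $A_k$. Its rank is at most $K^2$, so $\|\Pi B_k\Pi-A_k\|=O(\epsilon^{1/K})$. Hypothesis (a) with $n=1$ and hypothesis (b) with $\Omega=\Pi$ give
\[
\sum_ks_k=O(\epsilon^{1/K}),\qquad\sum_ks_k^2=\sum_k\|A_k\|^2+O(\epsilon^{1/K}).
\]
Summing \eqref{eq:single} over $k$, we obtain $3\sum_k\|A_k\|^2\le K(K^2-1)+O(\epsilon^{1/K})$. The lemma follows from \eqref{eq:E} and $\|B_k\|^2=\|A_k\|^2+\|E_k\|^2$.
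\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:ub}}\label{app:ub}
Let $J^*$ be the supremum of $J$ over all inputs with independent users and finite power. The power constraint implies $\E\tr\Delta\le0$, so \eqref{eq:J} gives
\begin{equation}\label{eq:CJ}
TC(\rho)\le\kappa(I)+J^*.
\end{equation}
Averaging \eqref{eq:J} shows that this bound also covers time sharing.

By \eqref{eq:coercive}, a maximizing sequence has bounded power and is therefore tight. Weak limits preserve independence. Moreover, $J$ is weakly upper semicontinuous, because $\ell$ is continuous and bounded above. Hence a maximizer $P$ exists. By Lemma~\ref{lem:two},
\begin{equation}\label{eq:Jlow}
J^*\ge J_0-O(T^{-3/2})\ge-O(1).
\end{equation}

\subsection{The Maximizer Is Regular}
Let $\cE$ be an event of positive probability that is determined by one $x_k$, and set $t_\cE=1-\log P(\cE)$. For small $\tau$ of either sign, the law with density $1+\tau(1_\cE/P(\cE)-1)$ relative to $P$ still has independent users. The derivative of $J$ at $\tau=0$ must vanish. This gives
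\[
\E[\ell(G)\mid\cE]-\int\log\frac{dP_Y}{dQ}\,dP_{Y|\cE}=J^*.
\]
Since $D(P_{Y|\cE}\|P_Y)\le-\log P(\cE)$, it follows that
\[
D(P_{Y|\cE}\|Q)-\E[\ell(G)\mid\cE]\le O(t_\cE).
\]
Using \eqref{eq:coercive} and $T\min\{s^2,s\}\ge\sqrt Ts-1$ for $s\ge0$, we obtain
\begin{equation}\label{eq:event}
D(P_{Y|\cE}\|Q)+\E[\sqrt T\|\Delta\|\mid\cE]=O(t_\cE).
\end{equation}

Suppose that a function $\varphi(x_k)\ge0$ satisfies $\E[\varphi\mid\cE]\le ct_\cE$ for all such events. Taking $\cE=\{\varphi>s\}$ gives $P(\varphi>s)\le e^{1-s/c}$, so all moments of $\varphi$ are bounded. By \eqref{eq:event}, this applies to $|\xi(x_k)|=\sqrt T|\delta_k|$. The first condition of Lemma~\ref{lem:crit} follows.

For the second condition, let $\psi$ be homogeneous harmonic of degree $m\ge1$, with $\|\psi(z)\|_2=1$. Write the first column of $Y/\sqrt p$ as $y=Xv+w/\sqrt p$, where $v$ and $w$ are standard Gaussian vectors. Under $Q$, the vector $\hat y=\sqrt Ty/\|y\|$ is uniform on a sphere. Hence, for $q\ge2$,
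\[
\|\psi(\hat y)\|_{L^q(Q)}\le\|\psi(z)\|_q\le q^{m/2},
\]
and so $\E_Q\exp(c|\psi(\hat y)|^{2/m})\le2$. The Donsker--Varadhan inequality and \eqref{eq:event} give
\[
\E[|\psi(\hat y)|^{2/m}\mid\cE]=O(t_\cE).
\]
Also, $\E[\|y\|^2/T\mid\cE]=\E[\tr G\mid\cE]+1/p=O(t_\cE)$. By homogeneity and the Cauchy--Schwarz inequality,
\[
\E[|\psi(y)|^{1/m}\mid\cE]=O(t_\cE).
\]

We now transfer this bound to the input. For fixed $X$,
\[
|\psi(x_k)|\le c\|\psi(Xv)\|_2\le c\|\psi(y)\|_2\le c\big(\E[|\psi(y)|^{1/m}\mid X]\big)^m ,
\]
where the norms are taken over $(v,w)$. The first inequality holds because $v\mapsto\psi(Xv)$ lies in a space of polynomials whose dimension does not depend on $T$. The second follows from the mean-value property $\E_w\psi(y)=\psi(Xv)$. The third is \eqref{eq:hyper}. Thus $\E[|\psi(x_k)|^{1/m}\mid\cE]=O(t_\cE)$, and all moments of $\psi(x_k)$ are bounded. By Lemma~\ref{lem:crit}, the maximizers form a regular family.

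Lemma~\ref{lem:exp} now gives
\begin{equation}\label{eq:Jup}
J^*\le J_0+\frac aT\sum_k\|B_k\|^2-\frac\gamma2T\eta^2-D(P_Y\|Q)+O(T^{-3/2}),
\end{equation}
with $\|B_k\|=O(1)$. Together with \eqref{eq:CJ} and Lemma~\ref{lem:two}, this proves $C\le\RU+O(T^{-2})$. Comparing \eqref{eq:Jup} with \eqref{eq:Jlow}, we also find
\begin{equation}\label{eq:boot}
D(P_Y\|Q)=O(1/T),\qquad|\tr B_k|\le T\eta=O(1).
\end{equation}

\subsection{The Hypotheses of Lemma~\ref{lem:ext}}
Let $F(Y)$ be a polynomial of bounded degree. Regularity, applied conditionally on $(H,W)$, gives $\E_P|F|^2\le c\,\E_Q|F|^2$. By the Cauchy--Schwarz inequality and \eqref{eq:boot},
\begin{equation}\label{eq:test}
|\E_PF-\E_QF|^2\le2D(P_Y\|Q)\big(\E_P|F|^2+\E_Q|F|^2\big)\le\frac cT\,\E_Q|F|^2 .
\end{equation}

Assume now that $N\ge K$, and let $y_1,\dots,y_N$ be the columns of $Y/\sqrt p$. Given $X$, they are independent Gaussian vectors with covariance $\Theta=S+I/p$. Under $Q$ and given $H$, the rows of $Y/\sqrt p$ are independent Gaussian vectors with a common covariance of norm at most $\|H\|^2+1/p$. Hence, under $Q$, each $V^\dag y_i$ has bounded moments, and
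\[
\|y_i^\dag\Omega y_j\|_q=O(\|\Omega\|+|\tr\Omega|).
\]

For (a), take $F=|\det(V^\dag[y_1\cdots y_n])|^2/n!$. Its conditional mean is $\det(V^\dag SV+I/p)$. This equals $\det(V^\dag SV)$ plus a combination of smaller principal minors with bounded coefficients. Moreover, $\E\det(V^\dag ZZ^\dag V)=(K)_n$. Thus \eqref{eq:test} and induction on $n$ prove (a) with $\epsilon=O(T^{-1/2})$.

For (b), first take $F=y_1^\dag\Omega y_1$ with $\tr\Omega=0$. By \eqref{eq:test}, the traceless part of $B$ has norm $O(T^{-1/2})$. Since $\tr B=O(1)$, we get $\|B\|=O(T^{-1/2})$. Next, for arbitrary Hermitian $\Omega$, take
\[
F=(y_1^\dag\Omega y_1)(y_2^\dag\Omega y_2)-|y_1^\dag\Omega y_2|^2,
\]
whose conditional mean is $\langle\Theta,\Theta\rangle_\Omega$. Because $\langle xx^\dag,xx^\dag\rangle_\Omega=0$ for every $x$, independence gives
\[
\E\langle\Theta,\Theta\rangle_\Omega=\langle\E\Theta,\E\Theta\rangle_\Omega-\sum_k\langle\Sigma_k,\Sigma_k\rangle_\Omega .
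\]
Therefore
\[
\E_PF-\E_QF=2(K-1+1/p)\langle I,B\rangle_\Omega+\langle B,B\rangle_\Omega-\sum_k\langle B_k,B_k\rangle_\Omega .
\]
The left side and the first two terms on the right are $O(T^{-1/2})(\|\Omega\|+|\tr\Omega|)^2$. This proves (b) with $\epsilon=O(T^{-1/2})$.

Lemma~\ref{lem:ext} and \eqref{eq:Jup} now yield
\[
J^*\le J_0+\frac{aK(K^2-1)}{3T}+O\big(T^{-1-1/(2K)}\big).
\]
Combining this with \eqref{eq:CJ}, Lemma~\ref{lem:two}, and $a=\gamma+O(T^{-1}\log T)$ proves \eqref{eq:ub}.

\section{Proof of Theorem~\ref{thm:lb}}\label{app:lb}
The norm and the direction of $l_k$ are independent. Hence the triangular input has
\[
\Sigma_k=\frac{T}{T+K+1-2k}\,\diag(\underbrace{0,\dots,0}_{k-1},K-k+1,1,\dots,1).
\]
Without the scalar factors, these matrices sum to $KI$. Thus $\|B\|^2=O(1/T)$, and
\[
\sum_k\|B_k\|^2=\sum_{k=1}^K\big[(k-1)+(K-k)^2\big]+O(1/T)=\frac{K(K^2-1)}3+O(1/T).
\]
Since $\tr\Delta=0$, Lemma~\ref{lem:two} and \eqref{eq:J} give \eqref{eq:lb}.

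\section{Proof of Corollary~\ref{cor}}\label{app:cor}
To prove \eqref{eq:iso}, maximize $J$ over inputs with independent isotropic users. This class is weakly closed and contains MAC-USTM. It is also preserved by the perturbation in Appendix~\ref{app:ub} when $\cE$ depends only on $\|x_k\|$. Hence a maximizer exists, \eqref{eq:event} holds for such events, and $\xi(x_k)$ has bounded moments. The second condition of Lemma~\ref{lem:crit} follows from \eqref{eq:hyper}, because the direction of $x_k$ is uniform and independent of its norm. The maximizers are thus regular.

Isotropy gives $B_k=(\E\delta_k)I$, so $\sum_k\|B_k\|^2\le T\eta^2$. By Lemma~\ref{lem:exp}, $J\le J_0+O(T^{-3/2})$. This proves \eqref{eq:iso}.

To prove \eqref{eq:coop}, note that \eqref{eq:coercive} and \eqref{eq:J} do not require independence. They give $TC_{\rm coop}\le\kappa(I)+O(1/T)$. Conversely, write $Z=\sqrt T\,UG_Z^{1/2}$, where $U$ has orthonormal columns and is independent of $G_Z=Z^\dag Z/T$. The USTM input $X=\sqrt TU$ has $I(X;Y)=\kappa(I)-D(P_Y\|Q)$. By data processing and convexity,
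\[
D(P_Y\|Q)\le N\,\E[\tr G_Z^{-1}-K+\log\det G_Z]\le\frac{NK^2}{T-K}.
\]
Hence $TC_{\rm coop}=\kappa(I)+O(1/T)$. Theorem~\ref{thm:ub} and Lemma~\ref{lem:two} give $TC=\kappa(I)-aK(K-1)+O(1/T)$, and \eqref{eq:coop} follows.

\section{Proof of Theorem~\ref{thm:many}}\label{app:many}
In this appendix all constants are absolute. We compare MAC-USTM with the admissible input $X=L\Phi$, where
\[
\Phi=\diag(\phi_1,\dots,\phi_K),\qquad\phi_k^2=\frac T{T+K+1-2k}=1+O(\alpha).
\]
We have $\phi_k^2\in[2/3,2]$. Pairing $k$ with $K+1-k$ and using $-\log(1-s^2)\ge s^2$ gives
\begin{equation}\label{eq:phi}
\sum_k\log\phi_k^2\ge\frac{K(K^2-1)}{6T^2}.
\end{equation}

For both inputs, $h(XH+W/\sqrt p)\to h(XH)$ as $p\to\infty$. Indeed, independent noise cannot decrease entropy, and entropy is upper semicontinuous under weak convergence with converging second moments. Hence the difference of the two mutual informations converges to the difference of the two values of
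\[
\Psi(X)=h(XH)-K\,\E\log\det X^\dag X .
\]

Split $X$ into its first $K$ rows $X_1$ and the remaining rows $X_2$, and put $V=X_2X_1^{-1}$. This matrix depends only on the column space of $X$, which for both inputs is distributed as that of $Z$. Let $F$ be the lower triangular Cholesky factor of $(I+V^\dag V)^{-1}$, and set $A=F^{-1}X_1$. Then $A^\dag A=X^\dag X$. The map $(X_1H,V)\mapsto XH$ has real Jacobian $|\det X_1H|^{2(T-K)}$. Therefore
\begin{equation}\label{eq:Psi}
\Psi(X)=\Psi_0+h(AH|V)+(T-2K)\,\E\log\det X^\dag X,
\end{equation}
where $\Psi_0$ is the same for both inputs.

For MAC-USTM, $\E\|AH\|^2=K^2T$, so $h(AH|V)\le K^2\log(\pi eT)$. The bound $\E\log\Gamma_n\ge\log n-1/n$ gives
\[
\E\log\det X^\dag X\le\E\log\det Z^\dag Z+K/T .
\]

For $X=L\Phi$,
\[
\E\log\det X^\dag X=\E\log\det Z^\dag Z+\sum_k\log\phi_k^2 .
\]
Here $A=\Lambda\Phi$ with $\Lambda=F^{-1}L_1$, where $L_1,L_2$ are the two blocks of $L$. Substituting $L_2=VL_1$ in the density of $L$ shows that, given $V$, the lower triangular matrix $\Lambda$ has density proportional to
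\[
e^{-\|\Lambda\|^2}\prod_j\Lambda_{jj}^{2(T-j+1)-1}.
\]
Thus $\Lambda$ is independent of $V$ and has independent entries, with $\Lambda_{jj}^2\sim\Gamma_{T-j+1}$ and $\CN(0,1)$ entries below the diagonal.

Let $H_1,\dots,H_K$ be the rows of $H$. Given $\Lambda_{jj}$ and the first $j-1$ rows of $\Lambda$ and $H$, row $j$ of $\Lambda\Phi H$ is Gaussian with covariance $\Lambda_{jj}^2\phi_j^2(I+R_j)$, where
\[
R_j=\frac1{\Lambda_{jj}^2\phi_j^2}\sum_{k<j}\phi_k^2H_k^\dag H_k .
\]
Gamma and Wishart moments give
\[
\E\log\frac{\Lambda_{jj}^2}T\ge-\frac{j-1}T-O\Big(\alpha^2+\frac1T\Big),\qquad
\E\tr R_j=\frac{K(j-1)}T+O(K\alpha^2),\qquad
\E\tr R_j^2=O(K\alpha^2).
\]
We now apply the chain rule, \eqref{eq:phi}, and $\log\det(I+R_j)\ge\tr R_j-\frac12\tr R_j^2$. The terms $K(j-1)/T$ cancel, and we obtain
\[
h(AH|V)\ge K^2\log(\pi eT)-O(K^2\alpha^2+K^2/T).
\]
By \eqref{eq:phi} and \eqref{eq:Psi}, the value of $\Psi$ for $L\Phi$ exceeds that for MAC-USTM by at least
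\[
(T-2K)\frac{K(K^2-1)}{6T^2}-O(K^2\alpha^2+K)\ge\frac{K^3}{6T}-O(K^2\alpha^2+K).
\]
Dividing by $KT$ proves \eqref{eq:many}.

\end{document}
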